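# Exact moving solitons and vortices in three-dimensional crystal-like structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional (3D) cubic discrete nonlinear Schrödinger equation is shown to have exact travelling waves that keep their shape for all times and vanish at infinity. Solitons are constructed along every crystallographic direction, for all speeds below the linear limit except a discrete set. Vortices of charge ±1, ±2 and ±3 moving along their axis are constructed for weak transverse coupling. Each wave consists of a localized core and an exponentially small tail that belongs to $\ell^p$ for every $p>3$. Truncating the tail gives excitations of finite power that travel exponentially long distances. All results are proved analytically.

## I. INTRODUCTION

Photonic crystals, arrays of coupled resonators and Bose–Einstein condensates in deep optical lattices can all be modeled, in the tight-binding limit, by the 3D discrete nonlinear Schrödinger equation (3D-DNLSE) [1,2]. A basic question for these structures is whether nonlinearity can carry a localized pulse through the lattice without spreading.

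Stationary solitons and vortices of the DNLSE are well documented [2–4]. Their motion in 3D was studied by Arévalo [1], who derived approximate profiles from a quasicontinuum approximation and followed them numerically. The pulses moved at the predicted velocity but broadened, and the vortices broke apart. A lens phase delayed the broadening without removing it.

More is known in one dimension. Asymptotics beyond all orders show that a small moving soliton resonates with linear waves and emits exponentially weak radiation [5]. Bernier and Faou [6] constructed approximate travelling waves and proved their stability for times almost of order $h^{-2}$, where $h$ is the mesh size. Exact waves with exponentially small ripples are known in related problems [7,8], but those ripples do not decay. In higher-dimensional lattices, travelling waves depending on a single coordinate have been constructed [9]. To our knowledge, no exact moving soliton or vortex of the cubic 3D-DNLSE that decays in all directions has been reported.

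In 3D the resonant radiation spreads geometrically, so a decaying tail is possible. This mechanism underlies known solutions of nonlinear Helmholtz equations [10] and Klein–Gordon breathers [11], where the resonant wave vectors lie on spheres. On a lattice the curvature of the resonance surface vanishes along curves. Erdős and Salmhofer [12] obtained logarithmic $L^4$ bounds for a class of such surfaces. Cuenin and Schippa [13] proved resolvent estimates into $L^p$, $p>10/3$, when the Gauss map has only folds and cusps. Below we derive an estimate that reaches every $p>3$, needs no classification of singularities, and loses only a power of the wave amplitude when the surface degenerates.

The purpose of this work is to obtain exact, non-spreading counterparts of the approximate moving excitations of Ref. [1] (Theorems 1 and 2). The splitting into core and tail follows the idea of Beale [7], and the band-limited core is in the spirit of Ref. [6].

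## II. THEORY

The 3D-DNLSE reads

$$
i\partial_t\psi_n+\sum_{j=1}^3J_j(\psi_{n+e_j}+\psi_{n-e_j})-U|\psi_n|^2\psi_n=0,\qquad n\in\mathbb Z^3. \tag{1}
$$

Rescaling, complex conjugation and the substitutions $\psi_n\to(-1)^{n_j}\psi_n$ reduce any nonzero coefficients to $J_j>0$ and $U=-1$, which we assume.

Let $a\in\mathbb Z^3$ have coprime entries, and let the velocity be $v=ca$, with $c>0$ and $|v_j|<2J_j$. Define $k_j\in(-\pi/2,\pi/2)$ by $v_j=2J_j\sin k_j$, and put $b_j=J_j\cos k_j$. We look for solutions

$$
\psi_n(t)=e^{i(k\cdot n-\Omega t)}\,u(n-vt),\qquad \Omega=-2(b_1+b_2+b_3)-\varepsilon^2. \tag{2}
$$

The profile $u$ lives on the group $\mathbb G=\mathbb Z^3+\mathbb Ra$, with measure $\int_{\mathbb G}f=\sum_n\int_0^1f(n+sa)\,ds$. The dual group is $\mathbb R^3/\Lambda$, where $\Lambda=2\pi\{m\in\mathbb Z^3:m\cdot a=0\}$. With $D=-i\nabla$ and $N(u)=|u|^2u$, Eq. (1) becomes

$$
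(P(D)+\varepsilon^2)u=N(u), \tag{3}
$$

where

$$
P(\xi)=\sum_jP_j(\xi_j),\qquad P_j(s)=2b_j-2J_j\cos(k_j+s)-v_js=b_js^2+O(s^3).
$$

The critical points of $P_j$ are $2\pi m$ and $\pi-2k_j+2\pi m$, $m\in\mathbb Z$. The corresponding values are $-2\pi v_jm$ and $\Delta_j-2\pi v_jm$, where

$$
\Delta_j=4b_j-v_j(\pi-2k_j).
$$

At its inflection points $P_j$ takes the values $\Delta_j/2-\pi v_jm$.

Two regimes will be treated together.

**(S) Solitons.** The couplings and the velocity are fixed, and

$$
\sum_{j\in I}\Delta_j\notin2\pi c\,\mathbb Z\quad\text{for every nonempty }I\subset\{1,2,3\}. \tag{4}
$$

We put $X=\varepsilon x$, $\xi_c=\xi$, $\eta=\varepsilon$, and

$$
Q(X)=Q_0\big(X_1/\sqrt{b_1},\,X_2/\sqrt{b_2},\,X_3/\sqrt{b_3}\big),
$$

where $Q_0$ is the positive radial decaying solution of $-\nabla^2Q_0+Q_0=Q_0^3$ in $\mathbb R^3$. A function is called *symmetric* if $u(-x)=\overline{u(x)}$.

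**(V) Vortices.** Here $a=e_3$, and $J_3$ and $c$ are fixed with $\Delta_3\notin2\pi c\mathbb Z$. The transverse couplings satisfy

$$
J_1=J_2=J,\qquad \varepsilon^4\le J\le\theta_0\varepsilon^2. \tag{5}
$$

We put $X=(x_1,x_2,\varepsilon x_3)\in\mathbb Z^2\times\mathbb R$, $\xi_c=\xi_3$ and $\eta=\varepsilon+J/\varepsilon^2$. Fix $\ell\in\{\pm1,\pm2,\pm3\}$ and let $\vartheta$ be the polar angle of $(x_1,x_2)$. On the eight lines $\max(|x_1|,|x_2|)=1$ define

$$
Q(X)=e^{i\ell\vartheta}q(X_3),\qquad q(s)=\sqrt2\,\operatorname{sech}(s/\sqrt{b_3}),
$$

and set $Q=0$ elsewhere. A function is now called *symmetric* if

$$
u(-x_2,x_1,x_3)=i^\ell u(x),\qquad u(x_1,-x_2,-x_3)=\overline{u(x)}.
$$

Throughout, $\varepsilon$ and $\theta_0$ are sufficiently small, $\langle X\rangle=(1+|X|^2)^{1/2}$, and $r=28/27$. We write $F\lesssim G$ for $F\le CG$, and $F\lessapprox G$ for $F\le C\varepsilon^{-m}G$. The constants $C$ and $m$ are independent of $\varepsilon$ and, in (V), of $J$.

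Since $P+c\,a\cdot\xi$ is bounded, the sets $\{|P|\le C\}$ are compact in the dual group. In (S), condition (4) shows that $\Sigma_0=\{P=0\}\setminus\{0\}$ is a compact surface on which $\nabla P\neq0$. In (V), let $\Sigma_0=\{P_3(\xi_3)=0,\ \xi_3\ne0\}$. This is a finite union of tori on which $P_3'\neq0$ and $P_3''\ne0$. In both regimes the resonance surface $\Sigma=\{P+\varepsilon^2=0\}$ is a small deformation of $\Sigma_0$.

Fix $\delta<\pi/6$ so small that $P\gtrsim|\xi_c|^2$ for $|\xi_c|\le2\delta$. Let $\chi$ be a smooth real function of $|\xi_c|$, equal to 1 for $|\xi_c|\le\delta$ and to 0 for $|\xi_c|\ge2\delta$. Let $\chi_1$ be the same cutoff with $\delta/2$ in place of $\delta$. The Fourier multiplier

$$
R=R_0+R_1,\qquad R_0=\frac{\chi}{P+\varepsilon^2},\qquad R_1=\mathrm{p.v.}\,\frac{1-\chi}{P+\varepsilon^2}
$$

is a right inverse of $P(D)+\varepsilon^2$. The maps $R_0$, $R_1$ and $N$ preserve symmetric functions.

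In (S), functions on $\mathbb R^3$ with spectrum in $|\xi|\le6\delta$ are identified with their restrictions to $\mathbb G$. By Poisson summation, this identification preserves the $L^2$ norm and commutes with our multipliers.

We first construct the core. Linear maps are understood to be real-linear.

**Lemma 1.** *There is a symmetric $w$ with $w=R_0N(w)$ and*

$$
|w(x)-\varepsilon Q(X)|\lesssim\eta\,\varepsilon\,\langle X\rangle^{-2}. \tag{6}
$$

*With $\mathcal Vz=2|w|^2z+w^2\bar z$, it has the following properties.*

*(a) For symmetric $h\in L^2$, the equation $z-R_0\mathcal Vz=R_0h$ has a symmetric solution, linear in $h$, with $\|z\|_2\lesssim\varepsilon^{-2}\|h\|_2$.*

*(b) For some fixed $\gamma>0$, the function $f_0=(1-\chi_1(D))N(w)$ satisfies $\|f_0\|_p\lesssim e^{-3\gamma/\varepsilon}$ for $r\le p\le\infty$.*

*Proof.* Put $w=\varepsilon W(X)$ and $\Xi=\xi_c/\varepsilon$. The equation becomes $W=MN(W)$, where $M=\chi/(1+\varepsilon^{-2}P)$. Let $M_*=(1+\sum b_j\Xi_j^2)^{-1}$, with only $j=3$ present in (V). Then $Q=M_*N(Q)$.

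On the support of $\chi$, the derivatives of order $d\le2$ of $\varepsilon^{-2}P-\sum b_j\Xi_j^2$ are $O(\varepsilon\langle\Xi\rangle^{3-d})$. In (V) there is an additional term $O(J/\varepsilon^2)$. Both denominators are $\gtrsim\langle\Xi\rangle^2$, and $(1-\chi)M_*=O(\varepsilon^2)$ in $C^2$. Hence $\|M-M_*\|_{C^2}\lesssim\eta$.

Let $\mathcal A$ be the space of symmetric functions with $\langle X\rangle^2W\in H^2$, derivatives being taken in the continuous variables. Products obey the algebra inequality in this norm, and $|W|\lesssim\langle X\rangle^{-2}\|W\|_{\mathcal A}$. Multipliers are bounded in this norm by their $C^2$ norms. Since $Q$ and its derivatives decay exponentially, $M_*N'(Q)$ is compact on $\mathcal A$ and on symmetric $L^2$ functions.

The operator $1-M_*N'(Q)$ has no symmetric kernel. In (S) its full kernel is spanned by $iQ$ and the $\partial_jQ$ [14,15], all of which are odd under the symmetry. In (V) a kernel element vanishes off the eight lines. On each line it equals $e^{i\ell\vartheta}f(X_3)$, where $f$ is a real combination of $iq$ and $q'$. Each line lies on an axis or a diagonal of the square, so symmetry imposes $f(-s)=\overline{f(s)}$. This forces $f=0$.

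Thus $1-M_*N'(Q)$ is invertible on both spaces. The contraction principle gives a solution with $\|W-Q\|_{\mathcal A}\lesssim\eta$, which proves (6). Also, $1-MN'(W)$ has a uniformly bounded inverse on symmetric $L^2$ functions. Applying it to $R_0h$ gives (a). The identification with functions on $\mathbb G$ is legitimate because $w$ and $z$ have spectrum in $|\xi_c|\le2\delta$.

For (b), let $m(\sigma)=\int e^{\sigma|\Xi|}|\widehat W|$. This is finite and continuous in $\sigma$, and $m(0)\le m_0$ uniformly. Splitting the integral at $|\Xi|=L$ and using $|M|\lesssim\langle\Xi\rangle^{-2}$ gives

$$
m(\sigma)\le e^{\sigma L}m_0+CL^{-2}m(\sigma)^3.
$$

Choose $L$ with $27Cm_0^2<L^2$, and put $\sigma_0=(\log2)/L$. Then $m(\sigma)=3m_0$ is impossible for $0\le\sigma\le\sigma_0$, so $m(\sigma_0)<3m_0$. Since $f_0$ has spectrum in $|\Xi|\ge\delta/(2\varepsilon)$, we obtain $\|f_0\|_\infty\lesssim e^{-\sigma_0\delta/(2\varepsilon)}$. Interpolation with $\|f_0\|_1\lessapprox1$ proves (b). ∎

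We turn to the resonance surface. Cover $\Sigma_0$ by finitely many small balls. In each of them, after a rotation (none is needed in (V)), $\Sigma$ is a graph $\xi_3=g(\xi')$ over a closed disc $\mathcal D$. The function $g$ is jointly analytic in $\xi'=(\xi_1,\xi_2)$, $\varepsilon$ and $J$. Put $\kappa=\det g''$.

We use three standard facts of analytic geometry [16].

- A compact subanalytic subset of $\mathbb R$ of measure zero is finite.
- (Łojasiewicz) If $F$ and $G$ are analytic near a compact semianalytic set, and $G$ vanishes wherever $F$ does on that set, then $|G|^m\le C|F|$ there.
- (Gabrielov) Sets defined by finitely many analytic equations and inequalities, with variables and parameters ranging over compact boxes, have a uniformly bounded number of connected components.

**Lemma 2.** *For some fixed $m$, one has $|\kappa|+|\nabla\kappa|\ge\varepsilon^m$ on $\mathcal D$.*

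*Proof.* In the original coordinates, let

$$
K=(P_1')^2P_2''P_3''+(P_2')^2P_1''P_3''+(P_3')^2P_1''P_2''.
$$

The Gaussian curvature of a level set of $P$ is $K/|\nabla P|^4$. Hence $\kappa$ equals $K$ times a positive analytic factor of order one.

Consider (S). Since $|v_j|<2J_j$, both $P_j'$ and $P_j'''$ are nonzero wherever $P_j''=0$. We claim that the set $K=\nabla K=0$ is discrete. There are four cases.

1. No $P_j''$ vanishes. Then $K=P_1''P_2''P_3''\sum_j(P_j')^2/P_j''$, so each $\xi_j$ is a critical point of $(P_j')^2/P_j''$. These points are zeros of the trigonometric polynomial $2P_j'(P_j'')^2-(P_j')^2P_j'''$, which is not identically zero.
2. Exactly one $P_j''$ vanishes. Then $K\ne0$.
3. Exactly two vanish, say $P_1''=P_2''=0$. Then $\partial_1K=P_1'''(P_2')^2P_3''\neq0$.
4. All three vanish. This happens only on a discrete set.

Let $Z$ be the set $K=0$, $\nabla K\times\nabla P=0$, within a compact semianalytic neighborhood of $\Sigma_0$. Apart from finitely many points, $Z$ consists of critical points of $P$ restricted to the smooth surface $K=0$. By Sard's theorem $P(Z)$ has measure zero, so it is finite. After shrinking the neighborhood, $P$ vanishes on $Z$. Łojasiewicz's inequality then gives

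$$
|P|^{m'}\lesssim|K|+|\nabla K\times\nabla P|.
$$

On $\Sigma$ the left side is $\varepsilon^{2m'}$, and the right side is comparable to $|\kappa|+|\nabla\kappa|$.

In (V), write $c_j=\cos\xi_j$ and $s_j=\sin\xi_j$. Then $K=4J^2(P_3')^2F$, where

$$
F=c_1c_2+J\alpha\,(s_1^2c_2+s_2^2c_1),\qquad\alpha=2P_3''/(P_3')^2.
$$

On the graph, $|\alpha|$ is bounded above and below, and $\nabla\alpha=O(J)$. Suppose that $|F|+|\nabla F|\le\tau J^2$ at some point. Then $c_1c_2$, $s_1c_2$ and $s_2c_1$ are $O(J)$, so $c_1,c_2=O(J)$. It follows that

$$
\partial_1F=-s_1(c_2+J\alpha)+O(J^3),
$$

and likewise with the indices exchanged. Therefore $c_1,c_2=-J\alpha+O(J^2)$, and $F=-J^2\alpha^2+O(J^3)$. This is a contradiction for a small fixed $\tau$. Hence $|\kappa|+|\nabla\kappa|\gtrsim J^4\ge\varepsilon^{16}$. ∎

**Lemma 3.** *Let $B$ be supported in a fixed compact subset of the interior of $\mathcal D$, with each derivative bounded. Then*

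$$
\mathcal I(x',y)=\int e^{i(x'\cdot\xi'+yg(\xi'))}B(\xi')\,d\xi'
$$

*satisfies*

$$
\|\mathcal I(\cdot,y)\|_\infty\lessapprox\langle y\rangle^{-1/2},\qquad\|\mathcal I(\cdot,y)\|_4\lessapprox\langle y\rangle^{-1/2}\log(2+|y|). \tag{7}
$$

*Proof.* We first show that

$$
\operatorname{meas}\{\xi'\in\mathcal D:|\kappa|\le\nu\}\lessapprox\nu. \tag{8}
$$

We may assume $\nu<\varepsilon^m/2$. At each point of this set, $|\partial_j\kappa|\ge\varepsilon^m/4$ for some $j$. The subset with a given $j$ meets each line parallel to the $j$th axis in boundedly many intervals. Each has length at most $8\nu\varepsilon^{-m}$, which proves (8).

Lemma 2 also implies $\|g''\|\gtrsim\varepsilon^m$. Split $B$ smoothly into $\lessapprox1$ pieces supported in discs of radius $\varepsilon^{m+1}$. For each piece, rescale the disc to $|\zeta|\le1$, subtract an affine function from $g$, and diagonalize and normalize its Hessian at the center. These changes of $\xi'$, $x'$ and $y$ cost only powers of $\varepsilon$, in both (7) and (8). We may therefore assume that

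$$
g(\zeta)=\tfrac12(\pm\zeta_1^2+d\,\zeta_2^2)+O(\varepsilon),\qquad|d|\le1,
$$

in every $C^k$ norm on $[-5,5]^2$.

Plancherel's theorem gives $\|\mathcal I(\cdot,y)\|_2\lesssim1$, so the case $|y|\le2$ is immediate. By conjugation we take $y>2$. Van der Corput's lemma [17] in $\zeta_1$ gives the first bound in (7).

Write $x'=y\omega$. For $|\omega_1|\ge3$, integration by parts gives $|\mathcal I|\lesssim y^{-1}$. Together with the $L^2$ bound, this gives the second estimate in that region.

For $|\omega_1|\le3$, let $s(\omega_1,\zeta_2)$ be the unique solution of $\omega_1+\partial_1g(s,\zeta_2)=0$. Stationary phase with parameters [18] yields

$$
\mathcal I=y^{-1/2}\int_{-1}^1e^{iy(\omega_2\zeta_2+\phi)}B_1\,d\zeta_2,\qquad\phi=\omega_1s+g(s,\zeta_2).
$$

Here $B_1$ is independent of $\omega_2$, and $|B_1|+|\partial_{\zeta_2}B_1|\lesssim1$. Moreover, $\partial_{\zeta_2}^2\phi=\kappa/\partial_1^2g$, evaluated at $(s,\zeta_2)$.

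Divide $[-1,1]$ into $O(\log y)$ sets $E_\nu(\omega_1)$. For dyadic $\nu\gtrsim1/y$ they are defined by $\nu/2<|\kappa(s,\zeta_2)|\le\nu$. The last set is defined by $|\kappa|\le\nu$, with $\nu$ comparable to $1/y$. By Gabrielov's theorem, applied in the unscaled variables, each set is a union of boundedly many intervals.

Let $F_\nu(\omega)$ be the part of the last integral taken over $E_\nu$. Van der Corput's lemma (or the trivial bound, for the last set) and Plancherel's theorem give

$$
|F_\nu|\lesssim(y\nu)^{-1/2},\qquad\int|F_\nu|^2\,d\omega_2\lesssim y^{-1}|E_\nu(\omega_1)|.
$$

The map $(\omega_1,\zeta_2)\mapsto(s,\zeta_2)$ has Jacobian of modulus close to 1. Hence (8) implies $\int|E_\nu|\,d\omega_1\lessapprox\nu$, and so $\iint|F_\nu|^4d\omega\lessapprox y^{-2}$. Summing the $L^4$ norms over $\nu$ and using $dx'=y^2d\omega$ proves (7). ∎

**Lemma 4.** *On $\mathbb G$, for $3<p\le\infty$,*

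$$
\|R_0f\|_p+\|R_1f\|_p\lessapprox\|f\|_r, \tag{9}
$$

$$
\|\langle X\rangle^{-1}R_1f\|_2\lesssim\varepsilon^{-1}\|\langle X\rangle f\|_2. \tag{10}
$$

*Proof.* The symbol of $R_0$ is smooth and compactly supported, with derivatives $\lessapprox1$. Its kernel therefore has norm $\lessapprox1$ in $L^1\cap L^\infty$.

By a partition of unity, $R_1$ is the sum of a nonsingular multiplier and finitely many terms $T=\mathrm{p.v.}\,\beta/(P+\varepsilon^2)$, with $\beta$ supported in one of the balls above. The nonsingular symbol differs from $-1/[c(a\cdot\xi+i)]$ by a function that is $O(\langle a\cdot\xi\rangle^{-2})$ together with all its derivatives. Its kernel is thus a one-sided exponential on $\mathbb Ra$ plus a bounded, rapidly decreasing function. Young's inequality gives both estimates for this part.

It suffices to estimate $T$ on $\mathbb R^3$. Indeed, choose a Schwartz function whose Fourier transform equals 1 on the support of $\beta$. Then $T$ on $\mathbb G$ is the composition of three maps: convolution with this function from $\mathbb G$ to $\mathbb R^3$, then $T$ on $\mathbb R^3$, then convolution and restriction to $\mathbb G$. The outer maps are bounded from $L^{p_1}$ to $L^{p_2}$ whenever $p_1\le p_2$. They are also uniformly bounded on $L^2$ with weights $\langle\varepsilon x_3\rangle^{\pm1}$.

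Write $x=(x',y)$ in the rotated coordinates. Near the support of $\beta$, the function $P+\varepsilon^2$ is $\xi_3-g(\xi')$ times a nonvanishing analytic factor. Hence the kernel of $T$ is $\mathcal I(x',y)$, with amplitude

$$
B(\xi';y)=\mathrm{p.v.}\!\int e^{iy\sigma}\tilde\beta(\xi',\sigma)\,\frac{d\sigma}{\sigma},
$$

where $\tilde\beta$ is smooth and compactly supported. All $\xi'$ derivatives of $B$ are bounded uniformly in $y$. Consequently

$$
Tf(\cdot,y)=\int\mathcal U(y-s)f(\cdot,s)\,ds,
$$

where $\mathcal U(y)$ has symbol $e^{iyg}B(\cdot\,;y)$, up to a constant, and is uniformly bounded on $L^2(\mathbb R^2)$. Two applications of the Cauchy–Schwarz inequality, with $\int\langle\varepsilon y\rangle^{-2}dy=\pi/\varepsilon$, prove (10). This is Agmon's argument [19].

For $\lambda=1,2,4,\dots$, let $T_\lambda$ be the part of $T$ with $\lambda\le\langle y-s\rangle<2\lambda$. The second bound in (7) gives

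$$
\|T_\lambda\|_{L^1\to L^4}\lessapprox\lambda^{-1/4}\log(2\lambda). \tag{11}
$$

We next use the Tomas–Stein argument [17]. The operator $\mathcal U(y-s')^*\mathcal U(y-s)$ has phase $(s'-s)g$ and an amplitude of the kind allowed in Lemma 3. Interpolating the first bound in (7) with the $L^2$ bound shows that its $L^{8/7}\to L^8$ norm is $\lessapprox\langle s-s'\rangle^{-3/8}$. Therefore

$$
\|T_\lambda f\|_2^2\lessapprox\lambda\iint\langle s-s'\rangle^{-3/8}\|f(\cdot,s)\|_{8/7}\|f(\cdot,s')\|_{8/7}\,ds\,ds'\lesssim\lambda\|f\|_{8/7}^2. \tag{12}
$$

The last step is Young's inequality, since $\langle s\rangle^{-3/8}\in L^4(\mathbb R)$.

Riesz–Thorin interpolation between (11) and (12) gives

$$
\|T_\lambda\|_{L^{r_\theta}\to L^{p_\theta}}\lessapprox\lambda^{(3\theta-1)/4}\log(2\lambda),\qquad\frac1{r_\theta}=1-\frac\theta8,\qquad\frac1{p_\theta}=\frac{1+\theta}4.
$$

For $2/7\le\theta<1/3$ these bounds are summable in $\lambda$, and $r_\theta\ge r$. As $\theta\uparrow1/3$ we have $p_\theta\downarrow3$. The transfer to $\mathbb G$ now proves (9). ∎

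## III. RESULTS

**Theorem 1 (moving solitons).** *Let $J_1,J_2,J_3>0$, and let $v=ca$ satisfy $|v_j|<2J_j$ and (4). There is $\gamma>0$ such that, for every sufficiently small $\varepsilon>0$, Eq. (1) has an exact solution (2) with $u=w+z$. The core $w$ satisfies (6), with $Q$ as in (S). The tail satisfies*

$$
\sup_{t\in\mathbb R}\|z(\cdot-vt)\|_{\ell^p(\mathbb Z^3)}\le C_p\,e^{-\gamma/\varepsilon},\qquad3<p\le\infty. \tag{13}
$$

**Theorem 2 (moving vortices).** *Let $0<c<2J_3$, $\Delta_3\notin2\pi c\mathbb Z$ and $\ell\in\{\pm1,\pm2,\pm3\}$. There are $\gamma,\theta_0>0$ such that, for every sufficiently small $\varepsilon$ and all couplings obeying (5), Eq. (1) has an exact solution (2) with $v=ce_3$ and $u=w+z$. It satisfies (6) and (13), with $Q$ as in (V). In every lattice plane with $|n_3-ct|\le1/\varepsilon$, its phase winds $\ell$ times around the contour $\max(|n_1|,|n_2|)=1$.*

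*Proof of both theorems.* All functions below are symmetric. Put $z_0=R_1N(w)$. Since $(1-\chi)\chi_1=0$, we have $z_0=R_1f_0$. Lemmas 1(b) and 4 give

$$
\|z_0\|_p\lesssim e^{-2\gamma/\varepsilon},\qquad p>3.
$$

We seek the solution in the form

$$
u=R\big(N(w)+f\big)=w+z,\qquad z=z_0+Rf,\qquad f\in L^r.
$$

Equation (3) holds if $f=N(w+z)-N(w)$, that is, if

$$
(1-\mathcal VR)f=\mathcal Vz_0+\mathcal N(z_0+Rf), \tag{14}
$$

where $\mathcal N(z)=N(w+z)-N(w)-\mathcal Vz$.

We construct a right inverse of $1-\mathcal VR$ in three steps. Let $\mathcal H$ be the space with norm $\|\langle X\rangle^2f\|_2$. By (6), $|\mathcal Vz|\lesssim\varepsilon^2\langle X\rangle^{-4}|z|$.

First, for $h\in\mathcal H$ take $z$ from Lemma 1(a) and set $S_0h=h+\mathcal Vz$. Then $R_0S_0h=z$, so $(1-\mathcal VR_0)S_0=1$. Also $\|S_0\|_{\mathcal H\to\mathcal H}\lesssim1$.

Second, (10) gives $\|\mathcal VR_1\|_{\mathcal H\to\mathcal H}\lesssim\varepsilon$. Hence $S_1=S_0(1-\mathcal VR_1S_0)^{-1}$ is a uniformly bounded right inverse of $1-\mathcal VR$ on $\mathcal H$.

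Third, $\langle X\rangle^{-2}$ is square integrable on $\mathbb G$. Thus $\|f\|_r\lessapprox\|f\|_{\mathcal H}$, and (9) gives

$$
\|\mathcal VRh\|_{\mathcal H}\lessapprox\|Rh\|_\infty\lessapprox\|h\|_r.
$$

It follows that $S=1+S_1\mathcal VR$ is a right inverse on $L^r$, with norm $\lessapprox1$.

Now $3r=28/9>3$, so (9) applies with $p=3r$. This is what allows the cubic term to be iterated. Hölder's inequality gives $\|\mathcal Vz_0\|_r\lessapprox e^{-2\gamma/\varepsilon}$. For $z$ and $\tilde z$ in the unit ball of $L^{3r}$ it gives

$$
\|\mathcal N(z)-\mathcal N(\tilde z)\|_r\lessapprox\big(\|z\|_{3r}+\|\tilde z\|_{3r}\big)\|z-\tilde z\|_{3r}.
$$

Every loss is a power of $\varepsilon$. Therefore

$$
f\mapsto S\big[\mathcal Vz_0+\mathcal N(z_0+Rf)\big]
$$

is a contraction of the ball $\|f\|_r\le e^{-3\gamma/(2\varepsilon)}$ into itself. Its fixed point solves (14). By (9), $\|z\|_p\lesssim e^{-\gamma/\varepsilon}$ for each $3<p\le\infty$.

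It remains to pass to lattice norms. The tail obeys

$$
(P(D)+\varepsilon^2)z=N(w+z)-N(w)+(1-\chi(D))f_0.
$$

The operator $P(D)$ is $iv\cdot\nabla$ plus a combination of lattice shifts. Hence $\|a\cdot\nabla z\|_p\lesssim e^{-\gamma/\varepsilon}$ as well. In particular $u$ is continuous along the lines of $\mathbb G$. By (3) it is then continuously differentiable along them, so (2) is a classical solution.

For each $t$, the segments $\{n-vt+sa:0\le s<1\}$ tile $\mathbb G$. The one-dimensional Sobolev inequality on these segments gives (13). Finally, in (V) the phase increments along the contour are $\ell\pi/4+O(\eta)$. They lie in $(-\pi,\pi)$ and add up to $2\pi\ell$. ∎

Condition (4) removes very few velocities. Direct differentiation gives

$$
\frac{d}{dc}\Big(\frac{\Delta_j}{c}\Big)=-\frac{4b_j}{c^2}<0.
$$

For a given direction, the excluded speeds can therefore accumulate only at $c=0$. The admissible velocities are dense in the box $|v_j|<2J_j$ of linear group velocities.

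The relation $v_j=2J_j\sin k_j$ of Ref. [1] holds exactly for these solutions, and there is no broadening. After each time interval $1/c$, the entire pattern reappears displaced by the lattice vector $a$:

$$
\psi_n(t+1/c)=e^{i(k\cdot a-\Omega/c)}\psi_{n-a}(t).
$$

Estimate (13) does not assert that the tail has finite power. However, it can be cut off without visible effect for a very long time. Let $\Phi_n(t)=e^{i(k\cdot n-\Omega t)}w(n-vt)$ denote the moving core.

**Corollary.** *Under the assumptions of either theorem, Eq. (1) has a solution $\Psi$ of finite power such that*

$$
\|\Psi(t)-\Phi(t)\|_{\ell^2}\le e^{-\gamma/(10\varepsilon)}\qquad\text{for }|t|\le e^{\gamma/(2\varepsilon)}.
$$

*Proof.* Put $L=e^{\gamma/\varepsilon}$. Let $\Psi(0)=\psi(0)$ for $|n|\le L$, and $\Psi(0)=0$ elsewhere. Equation (1) is globally well posed in $\ell^2$ and conserves its norm. By Hölder's inequality and (13) with $p=4$,

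$$
\|\psi(t)-\Phi(t)\|_{\ell^2(|n|\le L)}\lesssim L^{-1/4}.
$$

The spectrum of $|w|^2$ lies in $|\xi_c|\le4\delta<2\pi$. Poisson summation therefore shows that $\mu=\|\Phi(t)\|_{\ell^2}$ is constant, and (6) gives $\mu\lesssim\varepsilon^{-1/2}$. For $|t|\le\sqrt L$, the part of $\Phi$ in $|n|>L/2$ has norm $\lessapprox L^{-1/2}$.

Both $\psi$ and $\Psi$ are bounded by $C\varepsilon^{-1/2}$. Gronwall's inequality then yields

$$
\sup_ne^{-|n|}|\Psi_n(t)-\psi_n(t)|\lesssim e^{-L+C|t|/\varepsilon}.
$$

Thus $\|\Psi-\Phi\|_{\ell^2(|n|\le L/2)}\lesssim L^{-1/4}$ for $|t|\le\sqrt L$.

In that ball $\Psi$ has norm at least $\mu-CL^{-1/4}$, while its total norm is at most $\mu+CL^{-1/4}$. The power outside the ball is therefore $\lessapprox L^{-1/4}$. Altogether $\|\Psi-\Phi\|_{\ell^2}\lessapprox L^{-1/8}$, which proves the claim. ∎

## IV. CONCLUSIONS

The cubic 3D-DNLSE supports exact moving solitons that vanish at infinity, along every crystallographic direction and for arbitrary nonzero couplings. With weak transverse coupling it also supports exact moving vortices. The broadening found in Ref. [1] is therefore absent for suitably prepared waves. If finite power is required, it can be postponed for exponentially long times.

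Several questions remain open. We make no claim of stability under general perturbations, and the ground state of the limiting 3D continuum equation is itself unstable. We have not proved that the radiative part of the tail is nonzero, although the one-dimensional asymptotics [5] suggest that it is. Irrational directions of motion and vortices in isotropic lattices are not covered by the present construction.

## References

[1] E. Arévalo, *Solitary waves in three-dimensional crystal-like structures*, arXiv:0908.3202.

[2] P. G. Kevrekidis, B. A. Malomed, D. J. Frantzeskakis, and R. Carretero-González, Phys. Rev. Lett. **93**, 080403 (2004).

[3] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

[4] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).

[5] O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E **76**, 036603 (2007).

[6] J. Bernier and E. Faou, *Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times*, arXiv:1805.03578.

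[7] J. T. Beale, Comm. Pure Appl. Math. **44**, 211 (1991).

[8] G. Iooss and K. Kirchgässner, Comm. Math. Phys. **211**, 439 (2000).

[9] M. Fečkan and V. M. Rothos, *Traveling waves of discrete nonlinear Schrödinger equations with nonlocal interactions*, arXiv:0909.1833.

[10] S. Gutiérrez, Math. Ann. **328**, 1 (2004).

[11] D. Scheider, Nonlinearity **33**, 7140 (2020).

[12] L. Erdős and M. Salmhofer, *Decay of the Fourier transform of surfaces with vanishing curvature*, arXiv:math-ph/0604039.

[13] J.-C. Cuenin and R. Schippa, *Fourier transform of surface-carried measures of two-dimensional generic surfaces and applications*, arXiv:2107.13400.

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[15] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[16] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[17] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chaps. VIII and IX.

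[18] C. D. Sogge, *Fourier Integrals in Classical Analysis*, 2nd ed. (Cambridge University Press, 2017), Sec. 1.1.

[19] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).
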